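# A short proof of the Cao–Yong error estimate for the Jin–Xin model, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Yong constructed boundary conditions for the Jin–Xin relaxation of a linear hyperbolic problem on the half-line. Under the generalized Kreiss condition, they proved that the solution differs from its two-term expansion by $O(\epsilon^{3/2})$ in $L^2$ and by $O(\epsilon^{1/2})$ in $H^1$. We give a short, self-contained proof. It rests on one quadratic equation, two decoupled ODEs and one energy identity, and it quotes only the Paley–Wiener theorem. Under weaker hypotheses it gives $O(\epsilon^2)$ in $L^2$, which is sharp, and $O(\epsilon)$ in $H^1$.

## 1. The theorem

### 1.1 Setting

In [1] the flux matrix $F$ and the relaxation matrix $\bar A$ are diagonal in a common basis. We work in that basis and write
$$F=\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad \bar A=c^2,\quad c=\operatorname{diag}(c_1,\dots,c_n),\qquad G=c^2-\lambda^2 .$$
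As in [1], we assume $0<|\lambda_j|<c_j$: the boundary is non-characteristic and the strict sub-characteristic condition holds. Formulas in diagonal matrices are read componentwise.

Let $E^\pm\subset\mathbb R^n$ be spanned by the coordinate vectors with $\pm\lambda_j>0$. Either space may be trivial. We write $w=w^++w^-$ with $w^\pm\in E^\pm$. Throughout, $x>0$, $0\le t\le T$ and $0<\epsilon\le1$. Constants $C$ do not depend on $\epsilon$.

The limit problem, with its boundary condition solved for the incoming components, is
$$\bar u_t+\lambda\bar u_x=0,\qquad \bar u^+(0,t)=H\bar u^-(0,t)+J(t),\qquad \bar u(\cdot,0)=u_0, \tag{1}$$
where $H:E^-\to E^+$ is linear. For $U=(u,p)\in\mathbb R^{2n}$ put
$$L_\epsilon U=U_t+AU_x+\epsilon^{-1}PU,\qquad A=\begin{pmatrix}\lambda&I\\G&-\lambda\end{pmatrix},\qquad PU=(0,p).$$
The Jin–Xin approximation [3], with the data of [1], is
$$L_\epsilon U^\epsilon=0,\qquad BU^\epsilon(0,\cdot)=b_0+\epsilon b_1+\epsilon^2b_2,\qquad U^\epsilon(\cdot,0)=(u_0,\,-\epsilon Gu_0'+\epsilon^2p_2). \tag{2}$$
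Here $B=(B_u,B_p)$ is a real $n\times2n$ matrix. A *solution* is a distributional solution in $C([0,T];L^2(\mathbb R_+))$. Its boundary trace is explained in Section 2.

The two-term expansion of [1, §§2, 7] is
$$U^{\rm app}=\sum_{k=0}^1\epsilon^k\big(\bar U_k(x,t)+K_k(x/\epsilon,t)\big),\qquad \bar U_0=(\bar u_0,0),\quad \bar U_1=(\bar u_1,-G\partial_x\bar u_0).$$
Its profiles are defined by
$$(\partial_t+\lambda\partial_x)\bar u_0=0,\qquad(\partial_t+\lambda\partial_x)\bar u_1=G\partial_x^2\bar u_0,\qquad(\bar u_0,\bar u_1)|_{t=0}=(u_0,0), \tag{3}$$
$$(A\partial_\zeta+P)K_0=0,\qquad(A\partial_\zeta+P)K_1=-\partial_tK_0,\qquad K_k|_{\zeta=\infty}=0, \tag{4}$$
$$B(\bar U_k+K_k)(0,t)=b_k(t),\qquad k=0,1. \tag{5}$$

### 1.2 Hypotheses and statement

Put $\ell(m)=(-\lambda^{-1}m,\,m)\in\mathbb R^{2n}$.

**(H1) Construction.** For some linear $\Gamma:E^-\to E^-$ and some $d:[0,T]\to E^-$,
$$B\big[(Hw+w,0)+\ell(\Gamma w)\big]=0\quad(w\in E^-),\qquad b_0=B\big[(J,0)+\ell(d)\big].$$

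**(H2) Generalized Kreiss condition** [6]. There is $\kappa>0$ such that $|\det BR|\ge\kappa\sqrt{\det R^*R}$ for all $\eta\ge0$ and $\operatorname{Re}\xi>0$. The columns of $R$ are any basis of the stable subspace of $-A^{-1}(\xi I+\eta P)$.

**(H3) Regularity.** $u_0\in H^4(\mathbb R_+)$, $p_2\in H^2(\mathbb R_+)$, $J\in H^4(0,T)$ and $b_k\in H^{3-k}(0,T)$.

**(H4) Compatibility.** With $w_i=(-\lambda)^iu_0^{(i)}(0)$,
$$w_i^+=Hw_i^-+J^{(i)}(0)\quad(0\le i\le3),\qquad b_0^{(i)}(0)=B_uw_i\quad(0\le i\le2),$$
$$b_1(0)=-B_pGu_0'(0),\qquad b_1'(0)=(B_u+B_p\lambda)Gu_0''(0),\qquad b_2(0)=B_pp_2(0).$$

**Theorem.** *Assume (H1)–(H4). Then (2) and (3)–(5) are uniquely solvable, $\bar u_0$ is the solution $\bar u$ of (1), and for $0\le t\le T$,*
$$\|(U^\epsilon-U^{\rm app})(t)\|_{L^2}\le C\epsilon^2,\qquad\|(U^\epsilon-U^{\rm app})(t)\|_{H^1}\le C\epsilon .$$
*Consequently $\|(u^\epsilon-\bar u)(t)\|_{L^2}\le C\epsilon^{1/2}$.*

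The exponent $2$ is sharp, because the error at $t=0$ equals $\epsilon^2(0,p_2)$.

The theorem contains Theorems 8.2 and 8.3 of [1] (we use the arXiv numbering). Indeed:

- (H1) is the construction (3.11)–(3.12) of [1]. It includes (3.4) when $E^-=0$.
- (H2) is a standing hypothesis there. It is used both to define the expansion and to prove Theorem 8.2.
- (H3) is weaker than Assumptions 8.1–8.2, which require one more derivative of $u_0,p_2,b_0,b_1$ and two more of $b_2$.
- The first condition in (H4) is Assumption 8.1(3). The others are among the order-two compatibility conditions (6.6)–(6.7) required by Assumption 8.2(1).

For the last point, note that [1] takes $p_2=-2\lambda Gu_0''$. Equation (2) then gives, at $t=0$,
$$U^\epsilon_t=(-\lambda u_0',0)+\epsilon(Gu_0'',\lambda Gu_0'')+O(\epsilon^2),\qquad U^\epsilon_{tt}=(\lambda^2u_0'',0)+O(\epsilon).$$
Apply $B$ to $U^\epsilon,U^\epsilon_t,U^\epsilon_{tt}$ at the corner and compare powers of $\epsilon$.

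### 1.3 Previous work and what is new

Yong [6] introduced the generalized Kreiss condition and showed that it makes the matching conditions solvable. Xin and Xu [5] proved stiff well-posedness and convergence for Jin–Xin systems with prescribed boundary conditions. Zhang and Wang [7] extended their results to equations with source terms. The construction of boundary conditions from a given limit problem is due to Zhou and Yong [8] for the Suliciu model and to Cao and Yong [1] for the present one.

For this problem, the rates $\epsilon^{3/2}$ and $\epsilon^{1/2}$ of [1] are the best I know, and the proof in [1] is the simplest I know. Its error estimate follows the method of [2], as does the recent general theory [9]. The present proof simplifies each of its three parts.

| Task | In [1] | Here |
|---|---|---|
| Stable subspace and matching | Lemmas 2.3, 3.4 and Theorem 3.2 of [6] | The triangle inequality applied to one quadratic equation |
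| Existence and regularity | General hyperbolic boundary theory and [8, Lemma 7.1] | Explicit formulas |
| Error estimate | Two auxiliary boundary value problems, an energy estimate for each, and a Laplace transform with Schur triangularization | One problem, solved explicitly by Laplace transform, and one energy identity |

Two observations make this possible. First, the one-line bound (9) supplies all the spectral information needed. Second, the single corrector (17) removes both the initial error and the largest residual, so the error need not be split. The improved rates come from the same argument.

The underlying tools are classical. They are Riemann invariants, Laplace solution formulas (as in [5, 7]), and the passage from a trace bound to an interior bound by an energy identity (as in [2, 1]). Lemma 1(b) reproves, for this model, a result of [6]. The corrector merges the usual next outer term and initial layer into one function. The proof uses the Jin–Xin structure and does not replace the general theory of [6, 9].

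## 2. One quadratic equation

Introduce the weighted Riemann invariants
$$r=\alpha\big((c+\lambda)u+p\big),\quad s=\beta\big((c-\lambda)u-p\big),\qquad \alpha=\sqrt{\frac{c-\lambda}{2c}},\quad\beta=\sqrt{\frac{c+\lambda}{2c}} .$$
This is a fixed invertible change of variables, and
$$\alpha^2+\beta^2=1,\qquad \alpha r-\beta s=p,\qquad\beta r-\alpha s=2\alpha\beta(\lambda u+p). \tag{6}$$
Write $BU=B_rr+B_ss$. The equation $L_\epsilon U=f$ becomes
$$r_t+cr_x+\frac\alpha\epsilon(\alpha r-\beta s)=f_r,\qquad s_t-cs_x-\frac\beta\epsilon(\alpha r-\beta s)=f_s, \tag{7}$$
where $(f_r,f_s)$ is $f$ in the new variables.

When $f\in L^2$, each component of a solution solves a scalar transport equation with nonzero speed and $L^2$ right-hand side. It is therefore absolutely continuous along almost every characteristic. This defines its trace at $x=0$ in $L^2(0,T)$ and justifies the energy identities below.

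For $\operatorname{Re}z\ge0$ consider, in each component, the equation
$$\alpha\beta\,(\rho+\rho^{-1})=1+2z. \tag{8}$$
Since $\alpha\ne\beta$, the triangle inequality gives
$$|\rho|+|\rho|^{-1}\ge\frac{|1+2z|}{\alpha\beta}\ge\frac\alpha\beta+\frac\beta\alpha>2 .$$
The two roots have product $1$, so exactly one lies in the open unit disc. Call it $\rho(z)$. Since $\tau+1/\tau$ decreases on $(0,1)$,
$$|\rho(z)|\le\min(\alpha/\beta,\ \beta/\alpha)=\rho(0)<1. \tag{9}$$
This root is simple, hence holomorphic in $z$. It tends to $0$ as $z\to\infty$.

Take the Laplace transform of (7) with zero initial data, so that $\partial_t$ becomes $\xi$, with $\operatorname{Re}\xi>0$. Put
$$\rho=\rho(\epsilon\xi),\qquad X=\hat r-\rho\hat s,\qquad Z=\hat s-\rho\hat r .$$
Add $\rho$ times each equation to the other. By (8), the system decouples:
$$\begin{aligned}cX_x+k_1X&=\hat f_r+\rho\hat f_s,& k_1&=\xi+\epsilon^{-1}\alpha(\alpha-\beta\rho),\\ -cZ_x+k_2Z&=\hat f_s+\rho\hat f_r,& k_2&=\xi+\epsilon^{-1}\beta(\beta-\alpha\rho).\end{aligned} \tag{10}$$
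By (9), the map $(\hat r,\hat s)\mapsto(X,Z)$ and its inverse are uniformly bounded, and
$$\operatorname{Re}k_1\ge\operatorname{Re}\xi,\qquad\operatorname{Re}k_2\ge\operatorname{Re}\xi. \tag{11}$$

**Lemma 1.** *Assume (H2).*

*(a) The matrix $\mathcal B(z)=B_r+B_s\rho(z)$ has a uniformly bounded inverse on $\operatorname{Re}z\ge0$, and $B_r$ is invertible.*

*(b) The map $\mathcal M(w,m)=B[(w,0)+\ell(m)]$ is an isomorphism $E^+\times E^-\to\mathbb R^n$.*

*Proof.* By (10) and (11), the stable subspace for $\eta=1/\epsilon$ is $\{Z=0\}=\{s=\rho r\}$. Let $R$ be its basis that reads $\binom I\rho$ in the variables $(r,s)$. Then $BR=\mathcal B(\epsilon\xi)$ and $R^*R\ge C^{-1}I$. Thus (H2) bounds $|\det\mathcal B(z)|$ below for $\operatorname{Re}z>0$. By continuity the bound persists for $\operatorname{Re}z=0$ and as $z\to\infty$. Since $\mathcal B$ is bounded, Cramer's rule gives (a).

By (6) and (9), the relation $s=\rho(0)r$ says that $p_j=0$ when $\lambda_j>0$, and that $\lambda_ju_j+p_j=0$ when $\lambda_j<0$. These are exactly the vectors $(w,0)+\ell(m)$ with $w\in E^+$ and $m\in E^-$. So (b) is the invertibility of $\mathcal B(0)$. ∎

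## 3. The stability estimate

Let $\|f\|_q$ be the $L^q(\mathbb R_+)$ norm of $x\mapsto\|f(x,\cdot)\|_{L^2(0,T)}$.

We use the Paley–Wiener theorem with Plancherel's identity [4, §§19.1–19.2]. A function holomorphic on $\operatorname{Re}\xi>1$ is the Laplace transform of some $\phi$ with $e^{-t}\phi\in L^2(0,\infty)$ if and only if its $L^2$ norms on vertical lines are bounded. Their supremum is then $\sqrt{2\pi}\,\|e^{-t}\phi\|_{L^2}$.

**Lemma 2.** *Assume (H2). Let $g\in L^2(0,T)$ and $f=f_1+f_2$, where $f_1,f_2\in L^2(\mathbb R_+\times(0,T))$ and $\|f_1\|_1<\infty$. The problem*
$$L_\epsilon V=f,\qquad BV(0,\cdot)=g,\qquad V(\cdot,0)=0$$
*has a unique solution, and*
$$\max_t\|V(t)\|_{L^2}\le CQ,\qquad Q:=\|g\|_{L^2}+\|f_1\|_1+\|f_2\|_2 .$$

*Proof.* Extend $f$ and $g$ by zero outside $(0,T)$. For $\operatorname{Re}\xi\ge1$, solve (10) by
$$Z(x)=\int_x^\infty e^{-k_2(x'-x)/c}\,c^{-1}(\hat f_s+\rho\hat f_r)(x')\,dx',$$
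$$X(x)=e^{-k_1x/c}X(0)+\int_0^xe^{-k_1(x-x')/c}\,c^{-1}(\hat f_r+\rho\hat f_s)(x')\,dx' .$$
The boundary condition reads $\mathcal B(\epsilon\xi)\hat r(0)=\hat g-B_sZ(0)$. By Lemma 1(a), it determines $X(0)=(1-\rho^2)\hat r(0)-\rho Z(0)$, and $|X(0)|\le C(|\hat g|+|Z(0)|)$.

The resulting $\hat V$ is holomorphic in $\xi$. With $\delta=1/\max_jc_j$, (11) gives
$$|\hat V(x,\xi)|\le Ce^{-\delta x}|\hat g(\xi)|+C\int_0^\infty e^{-\delta|x-x'|}|\hat f(x',\xi)|\,dx' .$$
Take $L^2$ norms on vertical lines, using Minkowski's inequality. By the Paley–Wiener theorem, for each $x\ge0$ the function $\hat V(x,\cdot)$ is the transform of some $V(x,\cdot)$ that vanishes for $t<0$, and
$$\|e^{-t}V(x,\cdot)\|_{L^2}\le Ce^{-\delta x}\|g\|_{L^2}+C\int_0^\infty e^{-\delta|x-x'|}\|f(x',\cdot)\|_{L^2}\,dx' .$$
Convolution with $e^{-\delta|x|}$ maps both $L^1$ and $L^2$ into $L^2\cap L^\infty$. Hence
$$\|V\|_2+\|V\|_\infty\le CQ. \tag{12}$$

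By dominated convergence on $\operatorname{Re}\xi=1$, the map $x\mapsto e^{-t}V(x,\cdot)$ is continuous into $L^2$. Inverting the transform shows that $V$ satisfies the boundary condition, and satisfies (7) for $x>0$, $t\in\mathbb R$. Integrating along characteristics, and using $V=0$ for $t<0$, gives $V\in C([0,T];L^2)$ and $V(\cdot,0)=0$.

Now multiply (7) by $2(r,s)$:
$$\partial_t\big(|r|^2+|s|^2\big)+\partial_x\big(r\cdot cr-s\cdot cs\big)+\frac2\epsilon|\alpha r-\beta s|^2=2(r\cdot f_r+s\cdot f_s).$$
Discard the third term, integrate, and use (12):
$$\|V(t)\|_{L^2}^2\le C\big(\|V\|_\infty^2+\|V\|_\infty\|f_1\|_1+\|V\|_2\|f_2\|_2\big)\le CQ^2 .$$

For uniqueness, fix $\epsilon$ and take any solution with $f=g=0$. At $x=0$ we have $r=-B_r^{-1}B_ss$, so $r\cdot cr\le\theta\,s\cdot cs$ there for a large constant $\theta$. Multiplying (7) by $2(r,\theta s)$ shows that $e(t)=\|r(t)\|^2_{L^2}+\theta\|s(t)\|_{L^2}^2$ satisfies $e'\le C\epsilon^{-1}e$. Since $e(0)=0$, we get $e=0$. ∎

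## 4. The expansion, explicitly

**The limit problem.** The solution of (1) has the form $\bar u^{\,j}(x,t)=\phi_j(x-\lambda_jt)$, where $\phi_j$ is the $j$-th component of $u_0$ on $\mathbb R_+$. For $\lambda_j>0$, the boundary condition defines $\phi_j$ on $(-\lambda_jT,0)$ as an $H^4$ function. The first condition in (H4) says that the two pieces agree to third order at $0$. Hence every $\phi_j$ is in $H^4$.

**The layers.** If $(A\partial_\zeta+P)(u,p)=0$, the first row says that $\lambda u+p$ is constant in $\zeta$. A decaying solution therefore has the form $\ell(\nu)$. Moreover,
$$(A\partial_\zeta+P)\ell(\nu)=(0,\ \nu-c^2\lambda^{-1}\nu_\zeta).$$
It follows, by substitution for $K_1$, that the solutions of (4) are exactly
$$\begin{aligned}K_0&=\ell(\nu_0),&\nu_0&=e^{\lambda\zeta/c^2}m_0(t),\\ K_1&=\ell(\nu_1)+(c^2\lambda^{-3}\partial_t\nu_0,\,0),&\nu_1&=e^{\lambda\zeta/c^2}\big(m_1(t)+\zeta\lambda^{-1}m_0'(t)\big),\end{aligned} \tag{13}$$
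with $m_0(t),m_1(t)\in E^-$.

**Matching at order zero.** The outgoing part $\bar u_0^-=\bar u^-$ is fixed by $u_0$. Condition (5) reads
$$\mathcal M\big(\bar u_0^+(0,t),\,m_0(t)\big)=b_0(t)-B_u\bar u^-(0,t).$$
By Lemma 1(b), it has exactly one solution. By (H1), the pair $\big(\bar u^+(0,t),\ \Gamma\bar u^-(0,t)+d(t)\big)$ is a solution. Therefore $\bar u_0=\bar u$, and
$$\mathcal M(0,m_0)=b_0-B_u\bar u(0,\cdot). \tag{14}$$
By (H3) and (H4), this gives $m_0\in H^3$ and $m_0(0)=m_0'(0)=m_0''(0)=0$.

**Matching at order one.** The solutions of the problem for $\bar u_1$ in (3) are
$$\bar u_1=tG\bar u_{xx}+\psi,\qquad\psi^-=0,\qquad\psi_j=h_j(t-x/\lambda_j)\quad(\lambda_j>0),$$
where $h$ takes values in $E^+$ and vanishes for $t<0$. Condition (5) reads
$$\mathcal M(h,m_1)=b_1+B_pG\bar u_x(0,t)-B_u\big(tG\bar u_{xx}(0,t)+c^2\lambda^{-3}m_0'\big).$$
The right side is in $H^2(0,T)$. Its value and its derivative at $t=0$ are
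$$b_1(0)+B_pGu_0'(0)\qquad\text{and}\qquad b_1'(0)-(B_u+B_p\lambda)Gu_0''(0),$$
and both vanish by (H4). So $h$ and $m_1$ are uniquely determined, lie in $H^2$, and vanish at $0$ together with their first derivatives.

In particular, $\bar u_1\in C([0,T];H^2)$. Also, by (13), each $K_k$ is a finite sum of terms
$$\zeta^ie^{-\sigma\zeta}\chi(t),\qquad i\in\{0,1\},\quad\sigma>0,\quad\chi\in H^2(0,T),\quad\chi(0)=\chi'(0)=0. \tag{15}$$

## 5. Proof of the theorem

By (5) and (15),
$$BU^{\rm app}(0,\cdot)=b_0+\epsilon b_1,\qquad U^{\rm app}(\cdot,0)=(u_0,-\epsilon Gu_0').$$
By (3) and (4),
$$L_\epsilon U^{\rm app}=\epsilon\,(0,y)+\epsilon\,\partial_tK_1(x/\epsilon,t),\qquad y=G\partial_x\bar u_1+2\lambda G\bar u_{xx}\in C([0,T];H^1). \tag{16}$$

**The corrector.** Define $\omega(x,t)$ by
$$\epsilon\omega_t+\omega=-y,\qquad\omega(\cdot,0)=p_2. \tag{17}$$
Then
$$\omega(t)=e^{-t/\epsilon}p_2-\epsilon^{-1}\int_0^te^{-(t-\tau)/\epsilon}y(\tau)\,d\tau$$
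is an average of $p_2$ and of values of $-y$. Hence $\|\omega(t)\|_{H^1}\le C$, and (17) gives $\|\omega_t(t)\|_{H^1}\le C/\epsilon$.

Write
$$U^\epsilon=U^{\rm app}+\epsilon^2(0,\omega)+V .$$
By (17), $L_\epsilon\big(\epsilon^2(0,\omega)\big)=-\epsilon(0,y)+\epsilon^2A(0,\omega_x)$. So (2) is equivalent to the problem of Lemma 2 for $V$, with
$$f_1=-\epsilon\,\partial_tK_1(x/\epsilon,t),\qquad f_2=-\epsilon^2A(0,\omega_x),\qquad g=\epsilon^2\big(b_2-B_p\omega(0,\cdot)\big).$$
In particular, (2) has a unique solution. Since $\epsilon^2\omega=O(\epsilon^2)$ in $H^1$, it remains to estimate $V$.

**The $L^2$ estimate.** By (15) and the substitution $x=\epsilon\zeta$, we have $\|f_1\|_1\le C\epsilon^2$. The bound on $\omega$ gives $\|f_2\|_2+\|g\|_{L^2}\le C\epsilon^2$. Lemma 2 yields
$$\max_t\|V(t)\|_{L^2}\le C\epsilon^2 .$$

**The $H^1$ estimate.** By (15) and the bound on $\omega_t$,
$$\|f_t\|_2+\|g'\|_{L^2}\le C\epsilon .$$
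By (H4), $g(0)=0$. By (15), $f^0:=f(\cdot,0)=-\epsilon^2A(0,p_2')$. Thus $\|f^0\|_{H^1}\le C\epsilon^2$ and $\max_t\|f(t)\|_{L^2}\le C\epsilon$.

Consider the differentiated problem
$$L_\epsilon\Phi=f_t,\qquad B\Phi(0,\cdot)=g',\qquad\Phi(\cdot,0)=f^0 .$$
Apply Lemma 2 to $\Phi-f^0$. Its source $f_t-Af^0_x-\epsilon^{-1}Pf^0$ and its boundary datum $g'-Bf^0(0)$ are both $O(\epsilon)$ in $L^2$. So $\Phi$ exists and $\max_t\|\Phi(t)\|_{L^2}\le C\epsilon$.

The function $\int_0^t\Phi\,d\tau$ solves the same problem as $V$. By uniqueness, $V_t=\Phi$. Therefore
$$V_x=A^{-1}\big(f-\Phi-\epsilon^{-1}PV\big)=O(\epsilon)\quad\text{in }C([0,T];L^2).$$

Finally, (15) gives $\|K_k(\cdot/\epsilon,t)\|_{L^2}\le C\epsilon^{1/2}$. Hence $U^{\rm app}-(\bar u,0)=O(\epsilon^{1/2})$ in $L^2$, which gives the last assertion. ∎

## 6. Complement: the hypotheses can always be met

This section is not needed for the theorem. It shows that (9) also verifies (H2) for the two general families of [1, §5.3], without the conformal mapping argument used there.

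For linear maps $N:E^+\to E^+$ and $N'\colon E^-\to E^+$, let
$$\begin{aligned}\text{(I)}\quad BU&=\big(u^+-Hu^-+Np^++N'p^-,\ \ p^-\big),\\ \text{(II)}\quad BU&=\big(u^+-H\lambda^{-1}p^-+Np^++N'u^-,\ \ u^-\big).\end{aligned}$$
Substitution shows that these satisfy the first identity in (H1), with $\Gamma=0$ and $\Gamma=\lambda|_{E^-}$ respectively. The second identity defines $b_0$.

**Proposition.** *Both families satisfy (H2) if $\|N\|\sqrt{G_j}<1$ for every $j$ with $\lambda_j>0$. Here $\|N\|$ is the Euclidean operator norm.*

*Proof.* The stable subspace is $\{s=\rho r\}$, with $\rho=0$ when $\eta=0$. Taking real parts in (8) gives $\operatorname{Re}\rho\ge0$, so $|\beta+\alpha\rho|\ge\beta$. Since $\beta r+\alpha s=\sqrt G\,u$, the stable subspace is $\{p=qu\}$, where
$$q=\sqrt G\ \frac{\alpha-\beta\rho}{\beta+\alpha\rho}$$
is uniformly bounded.

In a component with $\lambda_j<0$ we have $\alpha>\beta$, so $|q|\ge\sqrt G\,(\alpha-\beta)/(\alpha+\beta)>0$. In a component with $\lambda_j>0$ we have $|q|\le\sqrt G$, because
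$$|\beta+\alpha\rho|^2-|\alpha-\beta\rho|^2=(\beta^2-\alpha^2)(1-|\rho|^2)+4\alpha\beta\operatorname{Re}\rho\ge0 .$$
Take $R=\binom Iq$ and write $q^\pm$ for the two diagonal blocks of $q$. Then $BR$ is block triangular. Its determinant is $\det(I+Nq^+)\det q^-$ in case (I) and $\det(I+Nq^+)$ in case (II). Both are bounded away from zero. ∎

Given data for (1) that satisfy (H3) and (H4), choose $d\in H^3$ so that $m_0=\Gamma\bar u^-(0,\cdot)+d$ vanishes at $t=0$ together with its first two derivatives. By (14), the conditions on $b_0$ in (H4) then hold; this is the content of [1, Theorem 6.1]. The remaining conditions only prescribe $b_1(0)$, $b_1'(0)$ and $b_2(0)$.

**Remark.** Propositions 5.4, 5.5 and 8.1 of the arXiv version of [1] state the smallness condition with the spectral radius of $N$. That is not sufficient. Take $n=2$, $c=3I$, $\lambda=\operatorname{diag}(2,1)$ and the nilpotent matrix $N=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. At $\eta=0$ we have $q=\operatorname{diag}(1,2)$ and $\det(I+Nq)=0$. This does not affect the error estimates of [1], which assume (H2).
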